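\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\nphi}{\mathfrak{n}_{\varphi}}
\newcommand{\mphi}{\mathfrak{m}_{\varphi}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\title{The Haagerup property with respect to several weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

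\begin{document}

\begin{abstract}
Caspers and Skalski proved that the Haagerup property of a von Neumann algebra is independent of the weight used to define it. We determine to what extent the approximating maps are independent of it as well. One net of completely positive contractions witnesses the property for any given family of weights with commuting modular groups, and at the same time for all weights commensurable with a member of the family. For countably many of these weights a sequence suffices.

Commensurability cannot be weakened to one-sided domination, nor to analyticity of the Connes cocycle on the open strip. All pairs of faithful normal states admit common approximating sequences exactly when the algebra is finite of type~I. In the presence of the Haagerup property a generic pair admits one if the algebra is finite, and admits none if it is properly infinite.
\end{abstract}

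\maketitle

\section{Introduction}

The Haagerup property originates in \cite{Haa}, where the constant function on a free group was approximated by positive definite functions vanishing at infinity. Choda \cite{Cho} carried it over to tracial von Neumann algebras, and Jolissaint \cite{Jol} showed that the choice of the trace is immaterial. Examples coming from quantum groups then led Caspers and Skalski \cite{CS1} and, independently, Okayasu and Tomatsu \cite{OT1} to a definition for general von Neumann algebras. The two versions agree \cite{COST}.

We phrase the definition of \cite{CS1} so as to stress the role of the maps. Throughout, von Neumann algebras have separable preduals and weights are normal, semi-finite and faithful, unless stated otherwise.

\begin{dfn}\label{Dfn=Approx}
A net $(\Phi_k)$ of normal, completely positive maps on $\cM$ is \emph{approximating for} a weight $\varphi$ if, from some index on, $\varphi\circ\Phi_k\leq\varphi$ and the operators $\Lambda_\varphi(x)\mapsto\Lambda_\varphi(\Phi_k(x))$ on $L^2(\cM,\varphi)$ are compact, and if these operators tend strongly to $1$. The algebra $\cM$ has the \emph{Haagerup property} if some weight on it admits an approximating sequence.
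\end{dfn}

The main theorem of \cite{CS1} says that in this case \emph{every} weight admits an approximating sequence. It has since been refined in several ways. The maps can be taken contractive \cite{OT2}, and for a state even unital and state preserving \cite{CS2}. There is a description by bimodules \cite{OOT}, and a version relative to a finite subalgebra \cite{CKSVW}. All these results treat one weight at a time, and the maps are rebuilt whenever the weight changes.

\vspace{0.3cm}

Here we ask whether the quantifiers can be interchanged, so that the same maps serve different weights. Call $\varphi$ and $\psi$ \emph{commensurable} if $C^{-1}\varphi\leq\psi\leq C\varphi$ for some $C>0$. Our main result is the following.

\begin{thm}\label{Thm=Main}
Let $\cM$ have the Haagerup property and let $\cC$ be a family of weights on $\cM$ whose modular groups commute with each other. Let $\cW$ be the set of all weights commensurable with some member of $\cC$. Then there is a single net of normal, completely positive contractions on $\cM$ which is approximating for every $\psi\in\cW$. For a countable subset of $\cW$ there is a sequence with this property.
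\end{thm}

The theorem of \cite{CS1} is the case of a one-element subset, and its contractive form is the starting point of our proof. Note that the modular groups of the members of $\cW$ need not commute, even if $\cC$ consists of one weight. As special cases one obtains a common approximating sequence for a trace and an arbitrary weight, for the two Haar weights of a locally compact quantum group, and for a norm dense set of normal states (Corollary \ref{Cor=Examples}).

One would like to drop all conditions on the weights. This is impossible, already for two states on $\cB(\ell^2)$ or on the hyperfinite II$_1$-factor. Recall from \cite[Theorem VIII.3.17]{Tak} that $\varphi$ and $\psi$ are commensurable precisely when the cocycle $t\mapsto(D\psi:D\varphi)_t$ has a bounded, $\sigma$-weakly continuous extension to the \emph{closed} strip $|\mathrm{Im}\,z|\leq\frac12$ which is holomorphic in the interior.

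\begin{thm}\label{Thm=Sharp}
For a von Neumann algebra $\cM$ the following are equivalent:
\begin{enumerate}
\item $\cM$ is finite of type {\rm I};
\item some net of normal, completely positive contractions is approximating for all weights;
\item every countable family of weights has a common approximating sequence;
\item every pair $\varphi,\psi$ of faithful normal states has a common approximating sequence.
\end{enumerate}
If they fail, then a pair violating {\rm (4)} can be chosen with either one of the following properties:
\begin{enumerate}
\item[(a)] $\psi\leq C\varphi$ for some $C>0$;
\item[(b)] the cocycle $(D\psi:D\varphi)$ extends holomorphically to the open strip $|\mathrm{Im}\,z|<\frac12$.
\end{enumerate}
\end{thm}

Thus in Theorem \ref{Thm=Main} both inequalities in the definition of commensurability are needed, and the strip cannot be made smaller. For typical states the answer depends on the type of the algebra. Let $\cS$ be the Polish space of faithful normal states on $\cM$, with the norm topology.

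\begin{thm}\label{Thm=Generic}
If $\cM$ is finite and has the Haagerup property, then for each $n$ the $n$-tuples with a common approximating sequence are comeagre in $\cS^n$. If $\cM$ is properly infinite and $\varphi\in\cS$, then the states that share an approximating sequence with $\varphi$ are meagre in $\cS$.
\end{thm}

Let us outline the proof of Theorem \ref{Thm=Main}. If contractions $\Phi_k$ are approximating for $\varphi$ and $\psi$ is commensurable with $\varphi$, then the Radon--Nikodym derivative of $\psi\circ\Phi_k$ tends strongly to that of $\psi$. To obtain an inequality we must make the error small in norm, and we do so by compressing with elements $a_k\to1$. These have to commute asymptotically with the derivatives of the given weights and to be almost invariant, \emph{in norm}, under the modular group.

The first requirement is met by the quasicentral approximate units of Arveson \cite{Arv} and Akemann and Pedersen \cite{AP}. The second is reminiscent of Kasparov's lemma on almost invariant approximate units (\cite{Kas}, see also \cite[Section 3]{Sza}). That lemma needs norm continuity of the action, which we do not have. Its substitute is an inequality particular to modular groups (Lemma \ref{Lem=Cutoff}), and this is the main new ingredient. Correcting approximating maps by compressions goes back to \cite{Jol} and \cite{BF}, and was combined with Gaussian averaging over the modular group in \cite{CS2}.

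\vspace{0.3cm}

\noindent{\bf Contents.} Section \ref{Sect=Prelim} collects the tools from modular theory, and Section \ref{Sect=Units} constructs the approximate units. Theorem \ref{Thm=Main} is proved in Section \ref{Sect=Main}, by way of a more general sufficient condition on a family of weights; we do not claim that this condition is necessary. Sections \ref{Sect=Sharp} and \ref{Sect=Generic} are devoted to Theorems \ref{Thm=Sharp} and \ref{Thm=Generic}.

\section{Preliminaries}\label{Sect=Prelim}

Our reference for modular theory is \cite{Tak}. To a weight $\varphi$ we attach the usual objects $\nphi$, $\mphi$, $\Lambda=\Lambda_\varphi$, $\Delta$, $J$ and $\sigma=\sigma^\varphi$, and we write $\|x\|_\varphi=\varphi(x^*x)^{1/2}$.

\vspace{0.3cm}

\noindent{\bf Convention:} Sets of maps on $\cM$ carry the topology of pointwise $\sigma$-weak convergence. The symbol $o(1)$ denotes a term tending to $0$ in norm as $k\to\infty$.

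\vspace{0.3cm}

Contractions that tend weakly to $1$ do so $*$-strongly. Since $xJ\Lambda(y)=JyJ\Lambda(x)$ for $x,y\in\nphi$, a bounded net with $\|x_k\|_\varphi\to0$ tends strongly to $0$. If $a$ is entire for $\sigma$, then $\nphi a\subseteq\nphi$ and
\begin{equation}\label{Eqn=Right}
\Lambda(xa)=J\sigma_{i/2}(a)^*J\Lambda(x),\qquad x\in\nphi,
\end{equation}
see \cite[Lemma VIII.3.18]{Tak}. For two weights put $\sigma_t^{\psi,\varphi}(x)=(D\psi:D\varphi)_t\,\sigma_t^\varphi(x)$. Then $\sigma_t^{\psi,\varphi}(xy)=\sigma_t^{\psi,\rho}(x)\sigma_t^{\rho,\varphi}(y)$ for any third weight $\rho$. Formula \eqref{Eqn=Right} for the balanced weight $\psi\oplus\varphi$ on $M_2(\cM)$ shows that
\begin{equation}\label{Eqn=Cross}
a\text{ is entire for }\sigma^{\psi,\varphi}\quad\Longrightarrow\quad\varphi(a^*\,\cdot\,a)\leq C\psi\ \text{ for some }C>0.
\end{equation}

If $\Phi$ is completely positive and $\psi\circ\Phi\leq C\varphi$, then by the Kadison--Schwarz inequality $\Lambda_\varphi(x)\mapsto\Lambda_\psi(\Phi(x))$ has norm at most $(C\|\Phi\|)^{1/2}$. For $\psi=\varphi$ we denote this operator by $T_\Phi^\varphi$. The only result on the Haagerup property that we use is the following.

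\begin{thm}[{\cite[Theorem 1.3 and Section 5.3]{CS1}, \cite[Section 3]{OT2}}]\label{Thm=Known}
If $\cM$ has the Haagerup property, then every weight on $\cM$ has an approximating sequence consisting of contractions.
\end{thm}

\begin{lem}\label{Lem=Convergence}
Let $(\Phi_k)$ be a net of completely positive contractions with $\varphi\circ\Phi_k\leq\varphi$. Then $T_{\Phi_k}^\varphi\to1$ strongly if and only if $\Phi_k\to\id$.
\end{lem}
\begin{proof}
If $\Phi_k\to\id$, then the contractions $T_{\Phi_k}^\varphi$ tend weakly to $1$, because $\Lambda$ is $\sigma$-weak/weak closed. Hence they tend strongly to $1$.

Conversely, if $T_{\Phi_k}^\varphi\to1$, then $\Phi_k(y)\to y$ strongly for $y\in\nphi$. Take $x\in\cM$, a normal state $\omega$ and a contraction $b\in\mphi^+$. Then $xb\in\nphi$ and
\[
|\omega(\Phi_k(x-xb))|^2\leq\|x\|^2\,\omega(1-\Phi_k(b))\longrightarrow\|x\|^2\,\omega(1-b).
\]
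Letting $b\to1$ gives $\omega(\Phi_k(x))\to\omega(x)$.
\end{proof}

For a finite set $F$ of weights, let $\cK(F)$ be the set of normal, completely positive contractions $\Phi$ such that $\psi\circ\Phi\leq\psi$ and $T_\Phi^\psi$ is compact for all $\psi\in F$. We call $F$ \emph{admissible} if $\id$ lies in the closure of $\cK(F)$.

\begin{lem}\label{Lem=Finite}
If all finite subsets of a family $\cW$ of weights are admissible, then $\cW$ has a common approximating net of contractions. If $\cW$ is countable, the net can be taken to be a sequence.
\end{lem}
\begin{proof}
Fix a dense sequence $(\xi_j^\psi)_j$ in each $L^2(\cM,\psi)$. For finite $F\subseteq\cW$ and $m\geq1$, Lemma \ref{Lem=Convergence} provides $\Phi_{F,m}\in\cK(F)$ with $\|T^\psi_{\Phi_{F,m}}\xi_j^\psi-\xi_j^\psi\|\leq1/m$ for $\psi\in F$ and $j\leq m$. This is the required net. In the countable case take $\Phi_{F_m,m}$ with $F_m\nearrow\cW$.
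\end{proof}

Let $\rho$ be a normal weight, possibly not faithful, dominated by a multiple of $\varphi$. There is a unique $D(\rho)=D_\varphi(\rho)\in\cM^+$ with
\[
\rho(x^*x)=\langle JD(\rho)J\Lambda(x),\Lambda(x)\rangle,\qquad x\in\nphi.
\]
If $\psi$ is commensurable with $\varphi$, then $D(\psi)$ is invertible and $\mathfrak n_\psi=\nphi$. So for $c>0$ the inequality $D(\rho)\leq cD(\psi)$ implies $\rho\leq c\psi$ on all of $\cM^+$.

\begin{lem}\label{Lem=Domination}
Let $\psi$ be commensurable with $\varphi$ and let $\rho_k\leq C\varphi$ be normal, possibly not faithful, weights. Suppose that positive contractions $a_k$ and $\sigma^\varphi$-entire elements $b_k$ satisfy
\[
\sigma^\varphi_{i/2}(b_k)=a_k+o(1),\qquad(D(\rho_k)-D(\psi))a_k=o(1),\qquad[a_k,D(\psi)^{1/2}]=o(1).
\]
Then $\rho_k(b_k^*\,\cdot\,b_k)\leq(1+\eps_k)\psi$ for some positive numbers $\eps_k\to0$.
\end{lem}
\begin{proof}
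By \eqref{Eqn=Right} the weight $\rho_k(b_k^*\,\cdot\,b_k)$ is dominated by a multiple of $\varphi$, and its derivative is
\[
\sigma_{i/2}(b_k)D(\rho_k)\sigma_{i/2}(b_k)^*=a_kD(\psi)a_k+o(1)=D(\psi)^{1/2}a_k^2D(\psi)^{1/2}+o(1).
\]
As $D(\psi)$ is invertible, this is at most $(1+\eps_k)D(\psi)$ with $\eps_k\to0$.
\end{proof}

\section{Approximate units and modular groups}\label{Sect=Units}

We first show that an element which is small in $L^2$ can be made small in norm by an almost invariant compression close to the identity.

\begin{lem}\label{Lem=Cutoff}
For every $\eps\in(0,1)$ there is a constant $C_\eps$ with the following property. If $\varphi$ is a weight on $\cM$ and $d=d^*\in\nphi$, then there is a positive contraction $a\in\cM$ with
\[
\|ada\|\leq\eps,\qquad\varphi(1-a)\leq C_\eps\,\varphi(d^2),\qquad\|\sigma_t(a)-a\|\leq e^{\eps|t|}-1\quad(t\in\mathbb R).
\]
\end{lem}
\begin{proof}
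{\bf Step 1: Decomposition into frequencies.} Fix a smooth, even function $f\geq0$ with support in $[-1,1]$ and integral $1$. Put $g=f*f$. Then $g$ is supported in $[-2,2]$ and $g(0)=\int f^2\geq\frac12$. For $j\in\mathbb Z$ define
\[
x_j=\int f(t)e^{-ijt}\sigma_t(d)\,dt,\qquad d_j=\int f(t)e^{-ijt}\sigma_t(x_j)\,dt=\int g(t)e^{-ijt}\sigma_t(d)\,dt.
\]
Apply Fej\'er's theorem on $[-\pi,\pi]$ to the functions $t\mapsto g(t)\omega(\sigma_t(d))$, $\omega\in\cM_*$. It shows that $\sum_jd_j$ is $\sigma$-weakly Ces\`aro summable to $2\pi g(0)d$. Since $d_{-j}=d_j^*$, every positive contraction $a$ satisfies
\begin{equation}\label{Eqn=Fejer}
\|ada\|\leq\frac1\pi\sum_{j\in\mathbb Z}\|ad_ja\|\leq\sum_{j\geq0}\|d_ja\|.
\end{equation}

\noindent{\bf Step 2: Decay at positive frequencies.} Let $\mu$ be the spectral measure of $\log\Delta$ at the vector $\Lambda(d)$. As $d$ is self-adjoint we have $\|\Delta^{1/2}\Lambda(d)\|=\|\Lambda(d)\|$, so that
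\[
\int(1+e^r)\,d\mu(r)=2\varphi(d^2).
\]
Moreover $x_j\in\nphi$ and $\Lambda(x_j)=\hat f(\log\Delta-j)\Lambda(d)$, where $\hat f(r)=\int f(t)e^{irt}dt$ is a Schwartz function. For $j\geq0$ we have $1+j\leq(1+|r-j|)(1+\max(r,0))$. Hence $\sum_{j\geq0}(1+j)^4|\hat f(r-j)|^2\leq C_0(1+e^r)$, with $C_0$ depending only on $f$. Integration gives
\begin{equation}\label{Eqn=Decay}
\sum_{j\geq0}(1+j)^4\varphi(x_j^*x_j)\leq2C_0\,\varphi(d^2).
\end{equation}

\noindent{\bf Step 3: Construction of $a$.} Put $K_j=4\eps^{-2}(1+j)^4$ and $C_1=e\|f\|_\infty$, and set
\[
y_m=C_1\sum_{j=0}^mK_j\int e^{-\eps|t|}\sigma_t(x_j^*x_j)\,dt,\qquad a_m=(1+y_m)^{-1}.
\]
The $a_m$ decrease to a positive contraction $a$. Since $1-a_m\leq y_m$, normality of $\varphi$ and \eqref{Eqn=Decay} give
\[
\varphi(1-a)\leq\sup_m\varphi(y_m)\leq16\,C_0C_1\eps^{-3}\varphi(d^2).
\]

From $e^{-\eps|t-s|}\geq e^{-\eps|s|}e^{-\eps|t|}$ we get $1+\sigma_s(y_m)\geq e^{-\eps|s|}(1+y_m)$. Taking inverses and limits, $\sigma_s(a)\leq e^{\eps|s|}a$ for all $s$. Then also $a\leq e^{\eps|s|}\sigma_s(a)$, and so $\|\sigma_s(a)-a\|\leq e^{\eps|s|}-1$.

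Finally, the Schwarz inequality gives $d_j^*d_j\leq\int f(t)\sigma_t(x_j^*x_j)\,dt$, and $f(t)\leq C_1e^{-\eps|t|}$. Thus $K_jd_j^*d_j\leq y_j$ for $j\geq0$. As $a^2\leq a_j$,
\[
\|d_ja\|^2\leq\|d_ja_jd_j^*\|=\|a_j^{1/2}d_j^*d_ja_j^{1/2}\|\leq K_j^{-1}.
\]
By \eqref{Eqn=Fejer}, $\|ada\|\leq\frac\eps2\sum_{j\geq0}(1+j)^{-2}\leq\eps$.
\end{proof}

\begin{rmk}
The lemma fails for general state preserving flows. For the rotation of the circle, an element $a$ as above is a continuous function. If $d$ is the characteristic function of a dense open set of small measure, then $\|ada\|\leq\eps$ forces $a^2\leq\eps$ everywhere.
\end{rmk}

For the rest of this section fix weights $\varphi_1,\dots,\varphi_n$ whose modular groups $\sigma^1,\dots,\sigma^n$ commute, and write $\sigma^{p,q}=\sigma^{\varphi_p,\varphi_q}$. The commutation relation \eqref{Eqn=Bichar} below is of the kind found by Vaes \cite{Vae}.

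\begin{lem}\label{Lem=Bridge}
There are contractions $w_k\in\cM$ tending $*$-strongly to $1$, each entire for all the groups $\sigma^{p,q}$, such that $\|\sigma_z^l(w_k)-w_k\|\to0$ for every $l$, locally uniformly in $z\in\mathbb C$.
\end{lem}
\begin{proof}
Fix $p,q$ and let $u_t=(D\varphi_p:D\varphi_q)_t$. The automorphism $\mathrm{Ad}\,u_t=\sigma_t^p\sigma_{-t}^q$ commutes with $\sigma_s^l$, so $c(s,t)=\sigma_s^l(u_t)u_t^*$ is a central unitary. Modular groups fix the centre and $u_{t+t'}=u_t\sigma_t^q(u_{t'})$. Hence $c$ is a strongly continuous one-parameter group in each variable. It follows that $c(s,t)=c(st,1)$ for rational $t$, and then for all $t$. By Stone's theorem
\begin{equation}\label{Eqn=Bichar}
\sigma_s^l(u_t)=e^{istH_l}u_t,
\end{equation}
with $H_l$ self-adjoint and affiliated with the centre.

Let $r_k$ be the product of the spectral projections of $H_1,\dots,H_n$ for $[-k,k]$, and put
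\[
v_k^{p,q}=r_k\int g_k(t)u_t\,dt,\qquad g_k(t)=\pi^{-1/2}k^2e^{-k^4t^2}.
\]
These are contractions tending strongly to $1$. They are entire for $\sigma^{p,q}$, because $\sigma_s^{p,q}(u_t)=u_{s+t}$. By \eqref{Eqn=Bichar} they are entire for every $\sigma^l$, and
\[
\|\sigma_z^l(v_k^{p,q})-v_k^{p,q}\|\leq\int g_k(t)\big(e^{k|zt|}-1\big)\,dt\longrightarrow0
\]
locally uniformly in $z$. Let $w_k$ be the product of all the $v_k^{p,q}$, in a fixed order. For each $p,q$ we can write $w_k=xv_k^{p,q}y$ with $x$ entire for $\sigma^p$ and $y$ entire for $\sigma^q$. So $w_k$ is entire for $\sigma^{p,q}$, and the other properties pass to products.
\end{proof}

Let $\cI$ be the C$^*$-algebra of bounded sequences in $\cM$ that tend $*$-strongly to $0$.

\begin{prop}\label{Prop=Unit}
Let $(d_k)\in\cI$ and let $S\subseteq\cM$ be norm separable. There are positive contractions $a_k\in\cM$ tending strongly to $1$ such that:
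\begin{enumerate}
\item $\|d_ka_k\|\to0$;
\item $\|[a_k,c]\|\to0$ for all $c\in S$;
\item for every $l$ the $a_k$ are entire for $\sigma^l$, and $\|\sigma_z^l(a_k)-a_k\|\to0$ locally uniformly in $z\in\mathbb C$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a faithful normal state $\omega$ and put
\[
\osc(x)=\max_l\sup_{|t|\leq1}\|\sigma_t^l(x)-x\|.
\]
Let $\cA$ be the convex set of sequences $(a_k)$ of positive contractions with $\osc(a_k)\to0$ and $\omega(1-a_k)\to0$. The latter condition means that $a_k\to1$ strongly.

We repeatedly use a diagonal argument. Suppose that countably many non-negative quantities depending on $k$ and $a_k$ are given. Suppose also that for each $m$ there is a sequence $(a_k^{(m)})_k$ for which the first $m$ of them have upper limit at most $1/m$. If $m(k)\to\infty$ slowly enough, then all of them tend to $0$ along $a_k=a_k^{(m(k))}$.

\vspace{0.3cm}

\noindent{\bf Step 1: A reduction.} We show that the proposition follows from the statement
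\begin{equation}\label{Eqn=Star}
\text{for every }(d_k)\in\cI\text{ there is }(a_k)\in\cA\text{ with }\|d_ka_k\|\to0.
\end{equation}
Let $I$ be the image of $\cI$ in $\ell^\infty(\cM)/c_0(\cM)$. It is a closed ideal in the C$^*$-algebra $I+\cM$, where $\cM$ is embedded as constant sequences. Let $U\subseteq I$ consist of the images of the sequences $(1-a_k)$ with $(a_k)\in\cA$ and $\|d_ka_k\|\to0$. This is a convex set of positive contractions.

For a finite set $E\subseteq\cI$ containing $(d_k)$, apply \eqref{Eqn=Star} to $\sum_{x\in E}(x^*x+xx^*)$. We obtain $u_E\in U$ which acts as a two-sided unit on the image of $E$. Therefore $u_E$ converges $\sigma$-weakly in $(I+\cM)^{**}$ to the unit of $I^{**}$, which is central. For $c_1,\dots,c_m\in S$ the tuples $([u_E,c_j])_j$ thus tend weakly to $0$ in $I^m$. By the Hahn--Banach theorem there are $u\in U$ with $\max_j\|[u,c_j]\|$ arbitrarily small. This is the argument of \cite{Arv} and \cite{AP}. Diagonalizing over a countable dense subset of $S$, we find $(a_k)\in\cA$ satisfying (1) and (2).

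For $t\in\mathbb R^n$ put $\alpha_t=\sigma^1_{t_1}\cdots\sigma^n_{t_n}$, and let $\bar a_k=\pi^{-n/2}\int e^{-|t|^2}\alpha_t(a_k)\,dt$. This is a positive contraction, entire for each $\sigma^l$, and
\[
\sigma_z^l(\bar a_k)-a_k=\pi^{-n/2}\int e^{-|t|^2+2zt_l-z^2}\big(\alpha_t(a_k)-a_k\big)\,dt.
\]
Since $\|\alpha_t(a_k)-a_k\|\leq\sum_l(1+|t_l|)\osc(a_k)$, the right hand side tends to $0$ in norm, locally uniformly in $z$. In particular $\bar a_k=a_k+o(1)$, and $(\bar a_k)$ satisfies (1)--(3).

\vspace{0.3cm}

\noindent{\bf Step 2: Proof of \eqref{Eqn=Star} for one weight.} Let $n=1$, $\varphi=\varphi_1$ and $\eps\in(0,1)$. For a contraction $b_0\in\mphi^+$ put $b=\frac\eps2\int_{-1/\eps}^{1/\eps}\sigma_t(b_0)\,dt$. Then $b$ is a contraction in $\mphi^+$ and $\osc(b)\leq\eps$. Taking $b_0$ close to $1$ we also have $\omega(1-b)\leq\eps$.

The self-adjoint elements $bd_k^*d_kb$ lie in $\nphi$, and $\|bd_k^*d_kb\|_\varphi\leq\|d_k\|\,\|d_k\Lambda(b)\|\to0$. Lemma \ref{Lem=Cutoff} provides positive contractions $c_k$ with
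\[
\|d_kbc_k\|^2\leq\eps,\qquad\varphi(1-c_k)\to0,\qquad\osc(c_k)\leq2\eps.
\]
In particular $\|1-c_k\|_\varphi\to0$, so $c_k\to1$ strongly. For $a_k=bc_k^2b$ we get
\[
\|d_ka_k\|\leq\eps^{1/2},\qquad\osc(a_k)\leq6\eps,\qquad\lim_k\omega(1-a_k)=\omega(1-b^2)\leq2\eps.
\]
The diagonal argument gives \eqref{Eqn=Star}. So the proposition holds for $n=1$.

\vspace{0.3cm}

\noindent{\bf Step 3: Proof of \eqref{Eqn=Star} in general.} Let $\eps>0$. By Lemma \ref{Lem=Bridge} there is a contraction $w$, entire for all $\sigma^{p,q}$, with $\osc(w)\leq\eps$ and $\omega(1-ww^*)\leq\eps$. The set
\[
S_0=\{\sigma_t^{1,l}(w):|t|\leq1,\ 1\leq l\leq n\}
\]
is norm compact and contains $w$. Apply the proposition for the single weight $\varphi_1$ to $(d_k)$ and $S_0$, and call the resulting sequence $(b_k)$. By compactness, the convergence in (2) is uniform on $S_0$. With $u_t=(D\varphi_l:D\varphi_1)_t$ we have, uniformly for $|t|\leq1$,
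\[
\sigma_t^l(b_kw)=u_t\,\sigma_t^1(b_k)\,\sigma_t^{1,l}(w)=u_t\,\sigma_t^{1,l}(w)\,b_k+o(1)=\sigma_t^l(w)\,b_k+o(1).
\]
Hence $\limsup_k\osc(b_kw)\leq\eps$. The positive contractions $a_k=b_kww^*b_k$ satisfy
\[
\|d_ka_k\|\to0,\qquad\limsup_k\osc(a_k)\leq2\eps,\qquad\lim_k\omega(1-a_k)\leq\eps.
\]
One more diagonal argument finishes the proof.
\end{proof}

\section{The Haagerup property for families of weights}\label{Sect=Main}

\subsection{Commensurable weights}

\begin{prop}\label{Prop=Commensurable}
Let $\cM$ have the Haagerup property. Every finite set $F$ of mutually commensurable weights is admissible.
\end{prop}
\begin{proof}
Fix $\varphi\in F$ and $C>0$ with $\psi\leq C\varphi$ for all $\psi\in F$. By Theorem \ref{Thm=Known} there is a sequence $(\Phi_k)$ in $\cK(\{\varphi\})$ such that $T_k=T_{\Phi_k}^\varphi\to1$ strongly.

For $x\in\nphi$ the element $y=\Phi_k(x^*x)-\Phi_k(x)^*\Phi_k(x)$ is positive. So for $\psi\in F$,
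\[
0\leq\psi(y)\leq C\varphi(y)\leq C\big(\|\Lambda(x)\|^2-\|T_k\Lambda(x)\|^2\big).
\]
In terms of derivatives this reads
\[
0\leq JD(\psi\circ\Phi_k)J-T_k^*JD(\psi)JT_k\leq C(1-T_k^*T_k).
\]
The contractions $T_k$ tend $*$-strongly to $1$. Hence $D(\psi\circ\Phi_k)\to D(\psi)$ strongly.

Apply Proposition \ref{Prop=Unit}, for the single weight $\varphi$, to
\[
d_k=\sum_{\psi\in F}\big(D(\psi\circ\Phi_k)-D(\psi)\big)^2,\qquad S=\{D(\psi)^{1/2}:\psi\in F\}.
\]
Then Lemma \ref{Lem=Domination} applies with $\rho_k=\psi\circ\Phi_k$ and $b_k=a_k$. It gives $\eps_k\to0$ such that the normal, completely positive contractions
\[
\Psi_k(x)=(1+\eps_k)^{-1}\Phi_k(a_kxa_k)
\]
satisfy $\psi\circ\Psi_k\leq\psi$ for all $\psi\in F$. By \eqref{Eqn=Right},
\[
T_{\Psi_k}^\varphi=(1+\eps_k)^{-1}\,T_k\,a_k\,J\sigma_{i/2}(a_k)^*J.
\]
These operators are compact and tend strongly to $1$. The norms $\|\cdot\|_\psi$, $\psi\in F$, are equivalent, so every $T_{\Psi_k}^\psi$ is compact. Thus $\Psi_k\in\cK(F)$, and $\Psi_k\to\id$ by Lemma \ref{Lem=Convergence}.
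\end{proof}

\subsection{Approximately commensurable weights}

The next condition concerns only the relative position of the weights and involves no compactness.

\begin{dfn}\label{Dfn=AC}
A finite set $F$ of weights is \emph{approximately commensurable} if $\id$ is a limit of normal, completely positive contractions $\Theta$ such that, for some constant $C_\Theta$,
\begin{equation}\label{Eqn=AC}
\psi\circ\Theta\leq\psi\quad\text{and}\quad\psi\circ\Theta\leq C_\Theta\,\psi',\qquad\psi,\psi'\in F.
\end{equation}
\end{dfn}

\begin{prop}\label{Prop=AC}
Let $\cM$ have the Haagerup property. Every approximately commensurable finite set $F$ of weights is admissible.
\end{prop}
\begin{proof}
Put $\varphi=\sum_{\psi\in F}\psi$, which is normal and faithful. Each $\Theta$ satisfying \eqref{Eqn=AC} maps $\mathfrak m_\psi$ into $\mphi$ for $\psi\in F$. So the $\sigma$-weak closure of $\mphi$ contains $\mathfrak m_\psi$, and $\varphi$ is semi-finite.

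Fix such a $\Theta$, and $C$ with $\varphi\circ\Theta\leq C\psi$ for all $\psi\in F$. For $\delta>0$ the set $F_\delta=\{\psi+\delta\varphi:\psi\in F\}$ is admissible by Proposition \ref{Prop=Commensurable}. If $\Phi\in\cK(F_\delta)$ and $\psi\in F$, then
\[
\psi\circ\Phi\circ\Theta\leq(\psi+\delta\varphi)\circ\Theta\leq(1+\delta C)\psi.
\]
Moreover $T_{\Phi\circ\Theta}^\psi$ is the composition of the bounded operators
\[
L^2(\cM,\psi)\longrightarrow L^2(\cM,\psi+\delta\varphi)\longrightarrow L^2(\cM,\psi+\delta\varphi)\longrightarrow L^2(\cM,\psi)
\]
induced by $\Theta$, $\Phi$ and $\id$, and the middle one is compact. Hence $(1+\delta C)^{-1}\Phi\circ\Theta\in\cK(F)$. Letting $\Phi\to\id$, then $\delta\to0$, and then $\Theta\to\id$, we see that $\id$ is in the closure of $\cK(F)$.
\end{proof}

\begin{prop}\label{Prop=Commuting}
Let $\varphi_1,\dots,\varphi_n$ have commuting modular groups. Let $F$ be a finite set of weights such that each $\psi\in F$ is commensurable with some $\varphi_{l(\psi)}$. Then $F$ is approximately commensurable.
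\end{prop}
\begin{proof}
Take $(w_k)$ from Lemma \ref{Lem=Bridge}. Apply Proposition \ref{Prop=Unit} to $d_k=1-w_k$ and $S=\{D_{\varphi_{l(\psi)}}(\psi)^{1/2}:\psi\in F\}$, and put $b_k=w_ka_k$. These contractions tend $*$-strongly to $1$, and for each $l$,
\[
\sigma_{i/2}^l(b_k)=w_ka_k+o(1)=a_k+o(1).
\]
Lemma \ref{Lem=Domination}, with $\varphi=\varphi_{l(\psi)}$ and $\rho_k=\psi$, gives $\eps_k\to0$ such that $\Theta_k(x)=(1+\eps_k)^{-1}b_k^*xb_k$ satisfies $\psi\circ\Theta_k\leq\psi$ for all $\psi\in F$.

Each $b_k$ is entire for all $\sigma^{p,q}$, since $\sigma_t^{p,q}(b_k)=\sigma_t^{p,q}(w_k)\sigma_t^q(a_k)$. By \eqref{Eqn=Cross}, $\varphi_q\circ\Theta_k$ is dominated by a multiple of $\varphi_p$ for all $p,q$. This gives the second inequality in \eqref{Eqn=AC}. Finally $\Theta_k\to\id$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Thm=Main}]
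Finite subsets of $\cW$ are approximately commensurable by Proposition \ref{Prop=Commuting}, hence admissible by Proposition \ref{Prop=AC}. Now apply Lemma \ref{Lem=Finite}.
\end{proof}

\begin{cor}\label{Cor=Examples}
Let $\cM$ have the Haagerup property. There is a common approximating sequence of contractions for:
\begin{enumerate}
\item any tracial weight together with any other weight, if $\cM$ is semi-finite;
\item the left and right Haar weights, if $\cM=L^\infty(\mathbb G)$ for a locally compact quantum group $\mathbb G$;
\item a set of faithful normal states which is norm dense among all normal states and contains a prescribed faithful normal state $\varphi$.
\end{enumerate}
\end{cor}
\begin{proof}
A trace has trivial modular group, and the modular groups of the Haar weights commute \cite{KV}. For (3), the states dominated by multiples of $\varphi$ are dense, because $\cM'\Lambda(1)$ is dense in $L^2(\cM,\varphi)$. Their proper convex combinations with $\varphi$ are commensurable with $\varphi$. Choose a countable dense set of these that contains $\varphi$.
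\end{proof}

\begin{rmk}
In contrast with the case of one state \cite{CS2}, the maps cannot in general be unital. On $L^\infty[0,1]$ consider the states $\varphi$ and $\psi$ with densities $1$ and $h(t)=t+\frac12$. A normal, unital, completely positive $\Phi$ that decreases both states preserves them. So the contraction $(T_\Phi^\varphi)^*$ fixes $h$, and therefore $\Phi(h)=h$. Then $\Phi(h^2)\geq h^2$, with equal integrals. Thus $h$ is in the multiplicative domain of $\Phi$, and $\Phi=\id$.
\end{rmk}

\section{Pairs of states without a common approximating sequence}\label{Sect=Sharp}

\subsection{The two basic examples}

Let $(\cN,\tau)$ be either $(\cB(\ell^2),\mathrm{Tr})$ or the hyperfinite II$_1$-factor $\cR$ with its tracial state. Let $\theta\in(0,1)$ satisfy $\theta+\theta^2=1$. Choose orthogonal projections $e_1,e_2,\dots$ with sum $1$ and finite traces $t_n>0$, and contractions $v_{n,p}\in e_{n+p}\cN e_n$ for $p=0,1,2$, such that
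\begin{equation}\label{Eqn=V}
v_{n,0}=e_n=v_{n,1}^*v_{n,1}+v_{n,2}^*v_{n,2},\qquad v_{n,p}v_{n,p}^*=\theta^p\frac{t_n}{t_{n+p}}\,e_{n+p}.
\end{equation}
In $\cB(\ell^2)$ we take $t_n=1$ and let $v_{n,p}$ be $\theta^{p/2}$ times a matrix unit. In $\cR$ we take $t_n=\theta^{n+1}$, so that $\sum t_n=1$ and $t_n=t_{n+1}+t_{n+2}$, and let the $v_{n,p}$ be partial isometries.

Fix $\kappa\in\{0,8\}$, put $\lambda_n=2^{-n^2}$ and $\delta_n=n^22^{-n-2}$, and define
\[
h=\sum_n\lambda_ne_n,\qquad h'=\sum_nn^{-\kappa}\lambda_ne_n,\qquad G=\sum_n\sum_{p=0}^2\delta_n^p\,v_{n,p},\qquad g=Gh'G^*.
\]
Since $\delta_n\leq\frac9{32}$, we have $\|G-1\|\leq\frac12$. Thus
\[
\varphi=\tau(h\,\cdot\,),\qquad\varphi'=\tau(h'\,\cdot\,),\qquad\psi=\tau(g\,\cdot\,)=\varphi'(G^*\,\cdot\,G)
\]
are faithful normal positive functionals. Their normalization plays no role in Definition \ref{Dfn=Approx}. The vectors $\xi_n=(\lambda_nt_n)^{-1/2}\Lambda_\varphi(e_n)$ are orthonormal.

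The idea is that a map decreasing both $\varphi$ and $\psi$ is almost triangular with respect to two different but very close flags. This forces its diagonal to be almost constant, which is incompatible with compactness.

\begin{lem}\label{Lem=Diagonal}
For every $L>0$ there is $K>0$ with the following property. Let $\Phi$ be a normal, completely positive map on $\cN$ with $\varphi\circ\Phi\leq\varphi$ and $\psi\circ\Phi\leq\psi$. Suppose that $\|T_\Phi^\varphi\|,\|T_\Phi^\psi\|\leq L$ and that $T_\Phi^\varphi$ is compact. Then $\langle T_\Phi^\varphi\xi_n,\xi_n\rangle\leq K/n$ for all $n\geq3$.
\end{lem}
\begin{proof}
We write $\lesssim$ for inequalities up to a constant that depends on $L$ but not on $\Phi$ or $n$. Put
\[
\alpha_n=\langle T_\Phi^\varphi\xi_n,\xi_n\rangle=t_n^{-1}\tau(\Phi(e_n)e_n)\in[0,1].
\]

\noindent{\bf Step 1: Estimates for matrix blocks.} Equip the algebraic tensor product $\cN\odot\mathfrak n_\tau$ with the Hilbert seminorm
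\[
\Big\|\sum_rx_r\otimes y_r\Big\|^2=\sum_{r,s}\tau\big(y_r^*\Phi(x_r^*x_s)y_s\big)
\]
and the actions $a(x\otimes y)b=ax\otimes yb$. Then $\|a\zeta b\|\leq\|a\|\,\|\zeta\|\,\|b\|$. Set
\[
A_{jl}=e_j\otimes e_l,\qquad B_{jl}=e_jG^{-1}\otimes Ge_l,\qquad G_{jl}=e_jGe_l.
\]
We have $\|A_{jl}\|^2=\tau(\Phi(e_j)e_l)$. Therefore
\[
\lambda_l\|A_{jl}\|^2\leq\varphi(\Phi(e_j))\leq\lambda_jt_j,\qquad
\lambda_l\|A_{jl}\|^4\leq\lambda_lt_l\,\tau(\Phi(e_j)^2e_l)\leq t_l\|\Phi(e_j)\|_\varphi^2\leq L^2\lambda_jt_jt_l.
\]
Similarly $\|B_{jl}\|^2=\tau(\Phi'(e_j)e_l)$, where $\Phi'(x)=G^*\Phi\big((G^{-1})^*xG^{-1}\big)G$. The assumptions concerning $\psi$ give $\varphi'\circ\Phi'\leq\varphi'$ and $\|T_{\Phi'}^{\varphi'}\|\leq\|G\|\,\|G^{-1}\|L\leq3L$. So the $B_{jl}$ satisfy the same two estimates, with $3L$ in place of $L$ and with the eigenvalues of $h'$.

If $j$ and $l$ are within distance $2$ of $n$, then $\lambda_j/\lambda_l\lesssim4^{-n(j-l)}$, and likewise for $h'$. Also $t_j,t_l\lesssim t_n$. For such indices we conclude that
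\begin{equation}\label{Eqn=Blocks}
\|A_{jl}\|,\ \|B_{jl}\|\lesssim
\begin{cases}
t_n^{1/2}\,2^{-n(j-l)},&j\geq l,\\
t_n^{1/2}\,2^{n(l-j)/2},&j<l.
\end{cases}
\end{equation}

\noindent{\bf Step 2: Comparison of diagonal blocks.} Let $n\geq3$ and $p\in\{0,1,2\}$. Expanding $e_{n+p}\otimes Ge_n$ in two ways gives
\[
\sum_{q=0}^2A_{n+p,n+q}\,G_{n+q,n}=\sum_{q=0}^2G_{n+p,n+p-q}\,B_{n+p-q,n}.
\]
The terms with $q=p$ are $\delta_n^pA_{n+p,n+p}v_{n,p}$ and $\delta_n^pv_{n,p}B_{nn}$. On either side, the block of $G$ in the $q$-th term has norm $\lesssim\delta_n^q$. By \eqref{Eqn=Blocks}, the norm of the $q$-th term is therefore
\[
\lesssim t_n^{1/2}\delta_n^p\,n^{-2(p-q)}\quad\text{if }q<p,\qquad\quad\lesssim t_n^{1/2}\delta_n^p\,(n^22^{-n/2})^{q-p}\quad\text{if }q>p.
\]
Dividing by $\delta_n^p$ we find $\|A_{n+p,n+p}v_{n,p}-v_{n,p}B_{nn}\|\lesssim t_n^{1/2}n^{-2}$. By \eqref{Eqn=V} we have $\|A_{n+p,n+p}v_{n,p}\|^2=\theta^pt_n\alpha_{n+p}\leq t_n$. Hence
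\[
\big|\theta^p\alpha_{n+p}-t_n^{-1}\|v_{n,p}B_{nn}\|^2\big|\lesssim n^{-2},\qquad p=0,1,2.
\]
Again by \eqref{Eqn=V}, $\|v_{n,0}B_{nn}\|^2=\|v_{n,1}B_{nn}\|^2+\|v_{n,2}B_{nn}\|^2$. It follows that
\begin{equation}\label{Eqn=Recursion}
|\alpha_n-\theta\alpha_{n+1}-\theta^2\alpha_{n+2}|\lesssim n^{-2}.
\end{equation}

\noindent{\bf Step 3: Using compactness.} Put $\beta_n=\alpha_n+\theta^2\alpha_{n+1}$. The left hand side of \eqref{Eqn=Recursion} equals $|\beta_n-\beta_{n+1}|$. Since $T_\Phi^\varphi$ is compact, $\beta_n\to0$. Thus $\alpha_n\leq\beta_n\lesssim\sum_{m\geq n}m^{-2}\lesssim1/n$.
\end{proof}

\begin{prop}\label{Prop=Examples}
The functionals $\varphi$ and $\psi$ have no common approximating sequence, and no common approximating net of contractions. They have property {\rm(a)} of Theorem \ref{Thm=Sharp} if $\kappa=8$, and property {\rm(b)} if $\kappa=0$.
\end{prop}
\begin{proof}
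Suppose that $(\Phi_k)$ is such a sequence or net. From some index on, Lemma \ref{Lem=Diagonal} applies with a common $L$; for a sequence this follows from the uniform boundedness principle. For a fixed $n>\max(3,K)$ the conclusion contradicts $T_{\Phi_k}^\varphi\xi_n\to\xi_n$.

For $0<s\leq1$ we have $G(h')^{s/2}=h^{s/2}W_s$, where
\[
W_s=\sum_n\sum_{p=0}^2c_{n,p}\,v_{n,p},\qquad c_{n,p}=n^{-\kappa s/2}\Big(\frac{\lambda_n}{\lambda_{n+p}}\Big)^{s/2}\delta_n^p=O\Big(n^{-\kappa s/2}\big(n^22^{-(1-s)n}\big)^p\Big),
\]
provided that these coefficients are bounded. They are bounded if $\kappa=8$ and $s=1$. In that case $g=h^{1/2}W_1W_1^*h^{1/2}\leq\|W_1\|^2h$, which is (a).

Now let $\kappa=0$ and $s<1$. Then $c_{n,0}=1$ and $c_{n,1},c_{n,2}\to0$. With respect to the projection $e_1+\dots+e_m$, the operator $W_s$ is a lower triangular $2\times2$ matrix. Its first diagonal entry is unipotent, and for large $m$ its second is within distance $\frac12$ of the identity. So $W_s$ is invertible, and $Gh^sG^*$ and $h^s$ dominate each other up to constants.

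Hansen's inequality \cite{Han} states that $Vx^sV^*\leq(VxV^*)^s$ for $x\geq0$ and $\|V\|\leq1$. Applied to multiples of $G$ and $G^{-1}$, it gives $Gh^sG^*\leq Cg^s$ and $g^s\leq CGh^sG^*$ for some $C$. Hence $g^s$ and $h^s$ dominate each other up to constants. So $g^{s/2}h^{-s/2}$ and $g^{-s/2}h^{s/2}$ are bounded. By the three lines theorem, $(D\psi:D\varphi)_t=g^{it}h^{-it}$ extends holomorphically to $|\mathrm{Im}\,z|<s/2$. As $s<1$ was arbitrary, (b) holds.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{Thm=Sharp}]
Assume (1). Then $\cM$ is a direct sum of algebras $L^\infty(X_m)\otimes M_m(\mathbb C)$. It has the Haagerup property, as trace preserving conditional expectations onto finite dimensional subalgebras show. Its weights are given by measurable fields of positive definite matrices. For a finite set $F$ of weights, there are central projections $z_k\nearrow1$ on each of which these fields and their inverses are bounded. The maps $\Theta_k(x)=z_kx$ show that $F$ is approximately commensurable. Proposition \ref{Prop=AC} and Lemma \ref{Lem=Finite} give (2) and (3), and (3) implies (4).

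Suppose that (1) fails. Then there is a non-zero central projection $z$ such that $\cM z$ is properly infinite or of type II$_1$. In the first case $\cM z\simeq\cM z\,\overline\otimes\,\cB(\ell^2)$, and in the second case $\cM z$ contains a unital copy of $\cR$. In both cases there is a faithful normal conditional expectation $E:\cM z\to\cN$ onto one of the two algebras above.

Normalize $\varphi$ and $\psi$ to be states, fix a faithful normal state $\omega$ on $\cM$, and put
\[
\tilde\rho(x)=\rho(E(zx))+\omega((1-z)x),\qquad\rho\in\{\varphi,\psi\}.
\]
Up to a common scalar, these are faithful normal states. They inherit (a) from $\varphi$ and $\psi$. They also inherit (b), because $(D\tilde\psi:D\tilde\varphi)_t=(D\psi:D\varphi)_t+(1-z)$.

Let $(\Phi_k)$ be approximating for $\tilde\varphi$ and $\tilde\psi$, and define $\Psi_k(y)=E(z\Phi_k(y))$ for $y\in\cN$. From some index on we have $\rho\circ\Psi_k\leq\rho$ and $T_{\Psi_k}^\rho=U^*T_{\Phi_k}^{\tilde\rho}U$, where $U$ is the isometry $\Lambda_\rho(y)\mapsto\Lambda_{\tilde\rho}(y)$. So $(\Psi_k)$ is approximating for $\varphi$ and $\psi$. By Proposition \ref{Prop=Examples}, $(\Phi_k)$ is neither a sequence nor a net of contractions. Hence (2), (3) and (4) all fail, and the last assertion is proved as well.
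\end{proof}

\section{Generic states}\label{Sect=Generic}

The space $\cS$ is a dense $G_\delta$ in the complete metric space of all normal states. We treat the two halves of Theorem \ref{Thm=Generic} separately. Neither of the next two propositions assumes the Haagerup property.

\begin{prop}\label{Prop=GenericFinite}
If $\cM$ is finite, then the approximately commensurable $n$-tuples are comeagre in $\cS^n$.
\end{prop}
\begin{proof}
Fix a faithful normal tracial state $\tau$. We identify states with their densities and compute in the $*$-algebra of operators affiliated with $\cM$. Let $U_m$ be the set of $(h_1,\dots,h_n)\in\cS^n$ for which there are a positive contraction $b$ and a constant $C$ with
\[
\tau(1-b)<1/m,\qquad bh_pb\leq h_p,\qquad bh_pb\leq Ch_q\qquad(1\leq p,q\leq n).
\]
Tuples in $\bigcap_mU_m$ are approximately commensurable, by means of the maps $x\mapsto bxb$. Tuples of bounded, boundedly invertible densities are dense in $\cS^n$. It therefore suffices to show that each such tuple $(h_p)$ is an interior point of $U_m$.

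Let $(h_{p,k})_p\in\cS^n$ converge to $(h_p)$ as $k\to\infty$, and choose $c>0$ with $h_p\geq2c$. The spectral projection of $h_{p,k}$ for $[0,c]$ has trace at most $c^{-1}\|h_p-h_{p,k}\|_1$. Hence both $h_{p,k}-h_p$ and
\[
h_{p,k}^{-1}-h_p^{-1}=h_{p,k}^{-1}(h_p-h_{p,k})h_p^{-1}
\]
tend to $0$ in measure. So there are projections $r_k\to1$ with $\|(h_{p,k}^{\pm1}-h_p^{\pm1})r_k\|\to0$ for all $p$.

Apply Proposition \ref{Prop=Unit}, for the weight $\tau$, to $d_k=1-r_k$ and $S=\{h_p^{\pm1/2}:p\leq n\}$. After a change by $o(1)$ we may assume that $a_k=r_ka_kr_k$. Then, for suitable $\eps_k\to0$ and large $k$,
\[
a_kh_{p,k}^{\pm1}a_k=a_kh_p^{\pm1}a_k+o(1)\leq(1+\eps_k)h_p^{\pm1}.
\]
The inequality with the minus sign says that $\|h_{p,k}^{-1/2}a_kh_p^{1/2}\|^2\leq1+\eps_k$. Equivalently, $a_kh_pa_k\leq(1+\eps_k)h_{p,k}$. For $b=(1+\eps_k)^{-1}a_k^2$ we obtain
\[
bh_{p,k}b\leq(1+\eps_k)^{-1}a_kh_pa_k\leq h_{p,k}.
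\]
If $h_p\leq Ch_q$, then the middle term is also at most $Ch_{q,k}$. Thus $(h_{p,k})_p\in U_m$ for large $k$.
\end{proof}

On a properly infinite algebra, two generic states leave room only for trivial maps, even if no positivity is required. For $\cB(\ell^2)$ this is closely related to the existence of two operator ranges preserved only by scalars, for which see \cite[Theorem 8.17]{Quiv}.

\begin{prop}\label{Prop=GenericInfinite}
Let $\cM$ be properly infinite and $\varphi\in\cS$. For comeagre many $\psi\in\cS$ the following holds: every bounded linear map $\Phi:\cM\to\cM$ which is also bounded for each of the norms $\|\cdot\|_\varphi$ and $\|\cdot\|_\psi$ is of the form $\Phi(x)=\Phi(1)x$.
\end{prop}
\begin{proof}
For a normal state $\psi$, not necessarily faithful, let $B_m(\psi)$ be the set of linear maps on $\cM$ that are bounded by $m$ with respect to each of $\|\cdot\|$, $\|\cdot\|_\varphi$ and $\|\cdot\|_\psi$. Fix $m\geq1$, $y\in\cM$, $\omega\in\cM_*$ and a projection $f\in\cM$. Let $Z$ be the set of normal states $\psi$ such that
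\[
|\omega(\Phi(yf)(1-f))|\geq1/m\quad\text{for some }\Phi\in B_m(\psi).
\]
Bounded nets of maps on $\cM$ have cluster points, and the seminorms $\|\cdot\|_\varphi$ and $\|\cdot\|_\psi$ are $\sigma$-weakly lower semicontinuous. Hence $Z$ is norm closed. We show that its complement is dense.

Let $\psi_0\in\cS$ and $0<\delta<\frac12$. Take isometries $s_k\in\cM$ with orthogonal ranges, so that $s_k^*\to0$ strongly. Put $r_k=s_k^*-\delta f$. Then $r_kr_k^*\geq\frac14$, and the right support of $r_k$ is
\[
e_k=r_k^*(r_kr_k^*)^{-1}r_k\leq4r_k^*r_k.
\]
Consequently $\limsup_k\psi_0(e_k)\leq4\delta^2$. Also $e_k(1-f)\to0$ strongly, because $r_k(1-f)=s_k^*(1-f)$. For large $k$ let $\psi_k$ be the state proportional to $\psi_0((1-e_k)\,\cdot\,(1-e_k))$. Then $\|\psi_k-\psi_0\|\leq3\psi_0(e_k)^{1/2}$, and $\|x\|_{\psi_k}=0$ if and only if $x=xe_k$.

Choose any $\Phi_k\in B_m(\psi_k)$. Since $\|yr_k\|_{\psi_k}=0$, we have $\Phi_k(yr_k)=\Phi_k(yr_k)e_k$. Therefore
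\[
\delta\,\Phi_k(yf)(1-f)=\Phi_k(ys_k^*)(1-f)-\Phi_k(yr_k)\,e_k(1-f).
\]
Both terms on the right tend strongly to $0$; for the first one, use $\|\Phi_k(ys_k^*)\|_\varphi\leq m\|ys_k^*\|_\varphi\to0$. So $\psi_k\notin Z$ for large $k$, while $\limsup_k\|\psi_k-\psi_0\|\leq6\delta$. Thus $Z$ is nowhere dense.

Now let $m$ run through the positive integers, $y$ through a countable strongly dense subset of the unit ball, and $\omega$ through a countable dense subset of $\cM_*$. Let $f$ run through a countable set $P$ of projections that generates $\cM$ and is closed under complements. Take $\psi\in\cS$ outside all the corresponding sets $Z$, and let $\Phi$ be as in the statement.

The map $\Phi$ is strongly continuous on bounded sets, so $\Phi(yf)(1-f)=0$ for all $y\in\cM$ and $f\in P$. Using this for $f$ and for $1-f$ gives $\Phi(yf)=\Phi(y)f$. Hence $\Phi(yx)=\Phi(y)x$ for $x$ in the $*$-algebra generated by $P$. By Kaplansky's density theorem this holds for all $x\in\cM$, and it remains to put $y=1$.
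\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Generic}]
The finite case follows from Propositions \ref{Prop=GenericFinite} and \ref{Prop=AC} and Lemma \ref{Lem=Finite}.

In the properly infinite case let $\psi$ be as in Proposition \ref{Prop=GenericInfinite}. If $\Phi$ is completely positive and decreases both $\varphi$ and $\psi$, then $T_\Phi^\varphi$ is the operator $\Phi(1)$ on $L^2(\cM,\varphi)$. It commutes with the isometries $Js_kJ$, which tend weakly to $0$. So it is compact only if it vanishes, and no common approximating sequence exists.
\end{proof}

\end{document}
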